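\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\vdim}{\mathrm{vdim}}
\newcommand{\Ob}{\mathrm{Ob}}
\newcommand{\vv}{\mathrm{virt}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\frC}{\mathfrak{C}}
\newcommand{\frM}{\mathfrak{M}}
\newcommand{\frN}{\mathfrak{N}}
\newcommand{\tM}{\widetilde{\mathfrak{M}}}
\newcommand{\MX}{\widetilde{M}(X)}
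\newcommand{\MP}{\widetilde{M}(\pp)}
\newcommand{\tC}{\widetilde{C}}

\title[A pencil of contractions]{A pencil of contractions and the splitting of the genus one virtual class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Coates and Manolache split the virtual class of genus one stable maps to a smooth projective variety into a reduced class and classes on the ghost components. We give a short proof of their theorem. We join the universal curve to its contraction by a flat family of genus one curves, and obtain the splitting from the rational equivalence of two fibres of a map to $\pp^1$. The ghost classes appear in closed form. Their push-forward property and the Li--Zinger formula then follow from a dimension count and one Chern class calculation.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

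Fix a smooth complex projective variety $X\subset\pp=\pp^r$ of dimension $m$, and a curve class $\beta$ of degree $d>0$. The genus one Gromov--Witten (GW) invariants of $X$ are integrals against the virtual class of $M(X)=\bar M_{1,n}(X,\beta)$, which has dimension
\[
\vdim=n+c_1(T_X)\cdot\beta .
\]
Part of what they count has genus zero, since a stable map can contract its genus one subcurve and be non-constant only on rational tails.

Already for $X=\pp$ such maps form whole components. Vakil and Zinger \cite{VZ} constructed a blow-up $\MP$ of $M(\pp)$ whose components are smooth. The main component $\MP^0$ is the closure of the locus of maps with smooth domain. The remaining ones, the \emph{ghost components} $\MP^\lambda$, are indexed by a set $I$ of types. A type $\lambda$ records the number $k\geq1$ of rational tails attached to a contracted genus one curve, their degrees $d_1,\dots,d_k>0$, and the distribution of the markings, with $n_0$ on the genus one curve and $n_i$ on the $i$th tail. Base change to $M(X)$ gives
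\[
\MX=\MX^0\cup\bigcup_{\lambda\in I}\MX^\lambda .
\]
The first piece carries the class $[\MX^0]^\vv$ that defines \emph{reduced} GW invariants.

The blow-up is induced by a blow-up $\tM$ of the stack of weighted curves, and the ghost components lie over the components of a divisor $\Xi=\sum_\lambda\Xi_\lambda$ in $\tM$. Keeping only the tails gives morphisms
\[
q^\lambda\colon\MX^\lambda\to P(X)^\lambda=\bar M_{0,n_1+1}(X,d_1)\times_X\dots\times_X\bar M_{0,n_k+1}(X,d_k)\,\big/\,\Gamma^\lambda ,
\]
where the total class is $\beta$ and $\Gamma^\lambda$ is the symmetry group of $\lambda$. For $X=\pp$ the source and target are smooth, so by base change $q^\lambda$ has a Gysin map for every $X$. Write $\E$ for the Hodge bundle and $\ev_0$ for evaluation at the contracted genus one curve. We give a new proof of the main theorem of Coates and Manolache \cite[Theorem~1.1]{CM}, in the following explicit form.

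\begin{theorem}\label{main}
For every $X$, $\beta$ and $n$, the identity
\begin{equation}\label{eq:main}
[\MX]^\vv=[\MX^0]^\vv+\sum_{\lambda\in I}[\MX^\lambda]^\vv
\end{equation}
holds in $A_*(\MX)$, where
\begin{equation}\label{eq:ghost}
[\MX^\lambda]^\vv=c_{m-1}\big(\E^\vee\otimes\ev_0^*T_X-\cO(\Xi)\big)\cap(q^\lambda)^![P(X)^\lambda]^\vv .
\end{equation}
\end{theorem}

\noindent The ghost classes are defined differently in \cite{CM}. Proposition~\ref{same} shows that the two definitions agree for each $\lambda$. From \eqref{eq:ghost} one reads off the strong virtual push-forward property of \cite{Ma2}, which is stated for threefolds in \cite[Theorem~1.2]{CM}.

\begin{theorem}\label{push}
Let $\gamma\in A^*(\MX^\lambda)$ be homogeneous. The class $q^\lambda_*(\gamma\cap[\MX^\lambda]^\vv)$ vanishes if its dimension exceeds that of $[P(X)^\lambda]^\vv$. If the dimensions are equal, it is a multiple of $[P(X)^\lambda]^\vv$ on each connected component. The multiple is the same on all components when $\gamma$ is restricted from $\MP^\lambda$, for instance when $\gamma=1$.
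\end{theorem}

\noindent We also recover the formula of Zinger and Li--Zinger \cite{Z1,LZ}, which is \cite[Theorem~1.3]{CM}.

\begin{theorem}\label{LZ}
Every Calabi--Yau threefold $X$ satisfies
\[
\GW^X_{1,\beta}=\GW^{X,\mathrm{red}}_{1,\beta}+\tfrac1{12}\GW^X_{0,\beta}.
\]
\end{theorem}

\subsection*{Outline of the proof}
Maps to $X$ from any flat family of curves have a standard perfect obstruction theory. The three kinds of term in \eqref{eq:main} come from three such families. The first is the universal curve $C\to\tM$. The second is the genus one family $\bar C\to\tM$ obtained by contracting the components of degree zero. The third is the genus zero family $C^\circ\to\Xi$ obtained by restricting to $\Xi$ before contracting.

The difference between $C$ and $\bar C$ is one linear condition. Let $\xi$ be a local equation of $\Xi$, and let $\eta$ be the holomorphic differential. For a function $\phi$ on $C$ with poles on the components of positive degree, put $w(\phi)=\Res(\phi\,\eta/\xi)$. The residue theorem says that $\xi\,w(\phi)=0$, and $\phi$ descends to $\bar C$ exactly when $w(\phi)=0$.

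Now blow up $\Xi\times\{0\}$ in $\tM\times\pp^1$. This factorises $\xi$ as $\rho e$, where $e=0$ is the exceptional divisor $F$. After one more blow-up of the base we construct a flat family $Y$ for which the condition is
\[
e\,w(\phi)=0 .
\]
On the fibre over $\infty\in\pp^1$ the function $e$ is a unit, and we get the reduced class. The fibre over $0$ has two parts. On one of them $\rho$ is a unit, and we get the usual virtual class. The other is $F$. There the condition is empty, so maps from $Y$ are maps from $C^\circ$, with an extra obstruction bundle of rank $m$. Integrating its Euler class along the $\pp^1$-bundle $F\to\Xi$ gives minus the sum of the classes \eqref{eq:ghost}. Equating the two fibres proves the theorem.

\subsection*{Relation to other works}
Reduced invariants are due to Zinger \cite{Z1}, who compared them with GW invariants for all compact symplectic manifolds by analytic methods \cite{Z2}. To our knowledge, \cite{CM} has the only earlier proof of \eqref{eq:main} for arbitrary $X$. It extends the functoriality theorem of \cite{KKP} to the inclusion $\MX\subset\MP$, whose obstruction theory is not perfect. This requires following the components of a cone through a blown-up double deformation space and cancelling correction terms. Chang--Li \cite{CL} treat the quintic threefold, and Lee--Oh \cite{LO1,LO2} treat complete intersections. They pass to maps with fields, use cosection localisation, and decompose an intrinsic normal cone by means of local equations. Chern class expressions of the kind in \eqref{eq:ghost} occur in \cite{Z2,LO2}. Our proof of \eqref{eq:main} decomposes no cone and uses only the standard obstruction theory for maps. Its one input about genus one maps is the Vakil--Zinger blow-up, which is needed to state the result.

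The geometry of curves that we use is not new. Contractions to elliptic singularities go back to Smyth \cite{Sm}. The idea of making distances from the genus one subcurve comparable, subdividing along a circle and contracting its interior is due to Ranganathan, Santos-Parker and Wise \cite{RSW}. So is the description of the main component by maps that factor through a contraction. Bozlee \cite{Bo} constructs more general contractions, and Neff and Wise \cite{NW} describe those of \cite{RSW} by residues. Lemmas~\ref{eta} and~\ref{contract} are versions of these results and of the local freeness theorem of \cite{VZ,HL}; we prove them in full. Maps from cuspidal curves are related to reduced invariants of the quintic in \cite{BCM}. For other constructions of reduced invariants see \cite{CMMP,Xu}.

What we add is to let the radius of the circle vary in a pencil. The resulting calculation is modelled on the residual formula for top Chern classes \cite[Example~14.1.4]{Fu}, and it is similar in spirit to master space proofs of wall-crossing formulas such as \cite{Zh}.

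\section{Notation}

Chow groups are those of \cite{Kr}, with rational coefficients. `Locally' refers to the smooth topology. We write $\pi$ for the projection of any family of curves and $f$ for any universal map, and we often omit pull-backs.

\begin{center}
\begin{tabular}{ll}
\toprule
$N$ & the normal bundle of $X\subset\pp$\\
$M(Y)$, $\nu_Y^!$ & maps from a family $Y$ to $X$, and their virtual pull-back\\
$\zeta_v$ & the distance from the core to a component $v$\\
$\eta$ & a local generator of $\E$\\
$\Xi$, $\xi$ & the ghost divisor in $\tM$ and a local equation for it\\
$C$ & the universal curve, with its markings forgotten\\
$\bar C$, $C^\circ$ & its contractions over $\tM$ and over $\Xi$\\
$\Ob$ & the bundle $\E^\vee\otimes\ev_0^*T_X$\\
\bottomrule
\end{tabular}
\end{center}

\medskip
A morphism $M\to S$ with a relative perfect obstruction theory, where $M$ is Deligne--Mumford, has a virtual pull-back $A_*(S)\to A_*(M)$. We use two standard properties \cite{BF}, \cite[\S4]{Ma1}.
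\begin{itemize}
\item[(V1)] Virtual pull-backs are compatible with base change. They commute with Chern classes, with each other, and with push-forward along projective morphisms or proper morphisms of Deligne--Mumford stacks.
\item[(V2)] Let $S$ be integral and let $M$ be closed in a stack $W$ smooth over $S$. Suppose that the dual obstruction theory is $[T_{W/S}|_M\to K]$, where $K$ is an obstruction bundle for $M\subset W$. Then the pull-back of $[S]$ is $0_K^![\frC_{M/W}]$, where $\frC_{M/W}$ is the normal cone.
\end{itemize}

\section{Reduced Gromov--Witten invariants}

Our aim here is to exhibit $\MX^0$ as the space of maps from a family of singular curves. We first see how virtual classes behave under the simplest contractions. We then construct the contractions that we need.

\subsection{Maps from a family of curves}
A \emph{curve of genus $g$} over $S$ is a flat, proper, locally projective morphism $Y\to S$ whose fibres have dimension one, $h^0(\cO)=1$ and $h^1(\cO)=g$. It is \emph{weighted} if the components of its geometric fibres carry non-negative integers which, locally on $S$, are the degrees of a line bundle. Let $M(Y)\to S$ be the stack of maps from fibres of $Y$ to $X$, of class $\beta$, whose degree on each component is its weight. Let $M_\pp(Y)$ be the same stack for the target $\pp$. All those that we meet are Deligne--Mumford.

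The complex $(R\pi_*f^*T_X)^\vee$ is a perfect obstruction theory for $M(Y)\to S$, natural in $Y$ and in $X$ \cite[\S6]{BF}.\footnote{The Gorenstein hypothesis in \cite{BF} serves only to write down the map to the cotangent complex $L=L_{M(Y)/S}$ by duality. In general the projection formula turns $f^*\Omega_X\to\pi^*L$ into $(R\pi_*f^*T_X)^\vee\to L$, and the deformation theory is the same.} We write $\nu_Y^!$ for its virtual pull-back.

\begin{definition}
A \emph{collapse} is a morphism $\kappa\colon Y\to Y'$ of weighted curves over $S$ which contracts only components of weight zero, preserves the other weights, and satisfies $\kappa_*\cO=\cO$ after every base change.
\end{definition}

\begin{lemma}\label{collapse}
A collapse $\kappa\colon Y\to Y'$ identifies $M(Y')$ with $M(Y)$.

(i) If $Y$ and $Y'$ have the same genus, then $\nu_Y^!=\nu_{Y'}^!$.

(ii) Suppose that $Y$ has genus one and $Y'$ has genus zero, and put $H=R^1\pi_*\cO_Y$. Then $R^1\kappa_*\cO=\sigma_*H$ for a section $\sigma$ of $Y'$. If $f'$ is the universal map on $Y'$, then
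\[
\nu_Y^!=c_m\big(H\otimes(f'\sigma)^*T_X\big)\cap\nu_{Y'}^! .
\]
\end{lemma}

\begin{proof}
A map in $M(Y)$ is constant on the fibres of $\kappa$. Since $\kappa_*\cO=\cO$, it factors uniquely through $\kappa$.

The support of $R^1\kappa_*\cO$ is finite over $S$, and the Leray spectral sequence gives
\[
0\to R^1\pi_*\cO_{Y'}\to R^1\pi_*\cO_Y\to\pi_*R^1\kappa_*\cO\to0 .
\]
The first two terms are vector bundles whose ranks are the genera, and the map between them is injective on each fibre. In case (i) this forces $R^1\kappa_*\cO=0$, so the obstruction theories agree by the projection formula.

In case (ii) we get $\pi_*R^1\kappa_*\cO=H$. The structure sheaf of the support embeds in $\mathcal{E}nd(H)=\cO_S$, so the support is a section $\sigma$. The projection formula gives a distinguished triangle
\begin{equation}\label{eq:triangle}
R\pi_*f'^*T_X\to R\pi_*f^*T_X\to H\otimes(f'\sigma)^*T_X[-1],
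\end{equation}
whose first arrow is a morphism of dual obstruction theories. So the obstruction bundle stack for $Y'$ is a sub-bundle stack of that for $Y$, it contains the intrinsic normal cone, and the quotient is the vector bundle $H\otimes(f'\sigma)^*T_X$. The claim is now the excess intersection formula.
\end{proof}

\subsection{Contracting genus one subcurves}
Let $C\to S$ be a nodal curve of genus one, and work near a geometric point $s$. The \emph{core} of $C_s$ is its smallest subcurve of genus one. The rest of $C_s$ consists of rational trees. A separating node $Q$ has a local equation $xy=a_Q$ with $a_Q\in\cO_S$, where $x$ is the coordinate on the component nearer to the core. We call $Q$ an \emph{outward node} of that component. The \emph{distance} of a component $v$ is
\[
\zeta_v=\prod_{Q\text{ between the core and }v}a_Q ,
\]
defined up to a unit. If $v$ becomes part of a component $u$ in a nearby fibre, then $\zeta_u=\zeta_v$ there, since the parameters of the smoothed nodes are units. Let $\eta$ generate $\E=\pi_*\omega_{C/S}$.

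\begin{lemma}\label{eta}
In terms of a suitable local generator of $\omega_{C/S}$, the section $\eta$ equals $\zeta_vx$ near an outward node of $v$. It equals $\zeta_v$ near any point of $v$ that is not a separating node.
\end{lemma}

\begin{proof}
We may assume that the family is versal, so that $C$ is smooth. Over $\{a_Q=0\}$, the part of the curve beyond $Q$ is a reduced divisor $Z_Q\subset C$. Its equation is $x$ at $Q$ and $a_Q$ at its other points. A rational tail has no non-zero differential with at most a simple pole at its point of attachment. Hence $\eta$ vanishes on each $Z_Q$, and is a section of $\omega_{C/S}(-\sum Z_Q)$.

We must show that this section has no zero on $C_s$. On the core it is a non-zero section of the dualising sheaf of the core, which is trivial. On every other component the line bundle has degree zero. So the section remains non-zero as we move outwards from the core.
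\end{proof}

\begin{lemma}\label{contract}
Let $A\subset C$ be a non-empty sum of disjoint sections in the smooth locus. Suppose that the distances of the components met by $A$ generate a principal ideal $(\rho)$, where $\rho$ is either zero or a non-zero-divisor. Then
\[
C_A=\Proj\bigoplus_{l\geq0}\pi_*\cO(lA)
\]
is a curve over $S$. There is a morphism $\tau\colon C\to C_A$, with $\tau_*\cO=\cO$, which contracts the components that miss $A$ and is an isomorphism away from them.

(i) If $\rho=0$, then $C_A$ has genus zero and $\tau_*\cO=\cO$ after every base change.

(ii) Otherwise $C_A$ has genus one, $R^1\pi_*\cO_{C_A}=\rho\,\E^\vee\subset\E^\vee$, and $R^1\pi_*\cO_{C_A}(A)=0$. For every affine $T\to S$, pull-back identifies the functions on the affine scheme $(C_A\smallsetminus A)_T$ with the functions $\phi$ on $(C\smallsetminus A)_T$ such that
\begin{equation}\label{eq:residue}
\Res_A(\phi\,\eta/\rho)=0 .
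\end{equation}
\end{lemma}

\noindent Here $\Res_A$ is the sum of the residues along $A$. The form $\eta/\rho$ is regular near $A$ by Lemma~\ref{eta}, and the division is carried out before the base change.

\begin{proof}
For $l\geq1$ let $\mathcal P_l=\pi_*(\cO(lA)/\cO)$ be the vector bundle of principal parts. The connecting map $\mathcal P_l\to R^1\pi_*\cO_C=\E^\vee$ sends $\phi$ to the functional $\eta\mapsto\Res_A(\phi\eta)$. By Lemma~\ref{eta} its image is $\rho\,\E^\vee$. So we have an exact sequence
\begin{equation}\label{eq:parts}
0\to\cO_S\to\pi_*\cO(lA)\to\mathcal P_l\to\rho\,\E^\vee\to0 .
\end{equation}
The last term is locally free, of rank zero or one. Hence $\pi_*\cO(lA)$ is locally free, $C_A$ is flat, and \eqref{eq:parts} stays exact after tensoring with any $\cO_T$.

Since $\mathcal P_1$ already surjects onto $\rho\,\E^\vee$, there is locally a section of $\cO(2A)$ with a double pole along all of $A$. Together with $1$ it generates $\cO(2A)$. The Stein factorisation of the resulting morphism is $\tau$, which therefore has the stated properties.

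The divisor $A$ is ample on $C_A$. So for $l\gg0$, and after any base change, \eqref{eq:parts} is the cohomology sequence of $\cO\subset\cO(lA)$ on $C_A$. This computes the cohomology of $\cO_{C_A}$. It also shows that $R^1\pi_*\cO_{C_A}(A)$ is the cokernel of $\mathcal P_1\to\rho\,\E^\vee$, which is zero.

Finally, a function on $(C\smallsetminus A)_T$ or on $(C_A\smallsetminus A)_T$ is determined up to a constant by its principal part. By \eqref{eq:parts}, the principal parts that occur on $C_A$ are those which map to zero in $(\rho\,\E^\vee)\otimes\cO_T$. This is no condition in case (i), and it is \eqref{eq:residue} in case (ii).
\end{proof}

Because $\tau_*\cO=\cO$, the curve $C_A$ depends, up to unique isomorphism, only on which components are contracted. Local contractions of the same components therefore glue.

\begin{corollary}\label{closed}
In case (ii), suppose that $C$ is weighted and that $A$ meets every component of positive weight. Then $M_\pp(C_A)\to M_\pp(C)$ is a closed embedding, and $M(C_A)=M(C)\times_{M_\pp(C)}M_\pp(C_A)$.
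\end{corollary}

\begin{proof}
Take a map $f\colon C_T\to\pp$ in $M_\pp(C)$. Locally on $T$, choose coordinates $z_0,\dots,z_r$ such that the divisor of $f^*z_0$ is a sum of disjoint sections in the smooth locus, away from $A$. After replacing $S$ by an open set in the smooth $S$-scheme of tuples of smooth points of $C$, these sections come from $S$. Adding them to $A$ changes neither $C_A$ nor $\rho$.

Now $f$ factors through $(C_A)_T$ exactly when the functions $f^*(z_i/z_0)$ satisfy \eqref{eq:residue}, which is a closed condition. As pull-back of functions is injective, the factorisation is unique, and it lands in $X$ if $f$ does.
\end{proof}

\subsection{The Vakil--Zinger blow-up}
Let $\frM$ be the stack of weighted $n$-marked nodal curves of genus one and total weight $d$ which are stable, in the sense that each smooth rational component of weight zero has at least three special points. It is smooth and irreducible of dimension $n$. We recall the following from \cite[\S4.3]{VZ} and \cite[Theorem~2.19 and \S5]{HL}; see \cite[\S2]{LO1} for the latter with markings.

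\begin{theorem}[Vakil--Zinger, Hu--Li]\label{VZ}
Blow up the closures of the loci of curves of type $\lambda\in I$ in a suitable order, taking strict transforms at each step. The result $\tM\to\frM$ is smooth, and so is the exceptional divisor $\Xi_\lambda$ that belongs to each $\lambda$. On $\tM$, the distances of the components of positive weight generate the ideal $(\xi)$ of $\Xi=\sum_\lambda\Xi_\lambda$.
\end{theorem}

By definition $\MX=M(X)\times_\frM\tM$ and $\MX^\lambda=M(X)\times_\frM\Xi_\lambda$. From now on $C\to\tM$ is the universal weighted curve after forgetting the markings and stabilising. Stabilisation is a collapse, and it preserves the distances of the components of positive weight. By Lemma~\ref{collapse}(i),
\begin{equation}\label{eq:standard}
\MX=M(C),\qquad[\MX]^\vv=\nu_C^![\tM].
\end{equation}
(In \cite{CM} the base is the Picard stack over $\tM$. It is smooth over $\tM$ and gives the same virtual class.)

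A \emph{weight divisor} is a sum $D=D_1+\dots+D_d$ of disjoint sections in the smooth locus of $C$ whose degree on each component is its weight. Weight divisors exist locally. Lemma~\ref{contract}(ii), with $A=D$ and $\rho=\xi$, contracts the components of weight zero and gives a genus one curve $\bar C\to\tM$.

The reduced class of \cite{VZ,CM} is
\[
[\MX^0]^\vv=0^!_{N^0}\big[\frC_{\MX^0/\MP^0}\big],
\]
where $N^0$ is the direct image of $f^*N$ from the contracted curve. The next proof shows in passing that this makes sense.

\begin{proposition}\label{reduced}
We have $\MX^0=M(\bar C)$ and $[\MX^0]^\vv=\nu_{\bar C}^![\tM]$.
\end{proposition}

\begin{proof}
Let $f\colon\bar C_s\to\pp$ be a point of $M_\pp(\bar C)$. A general hyperplane pulls back to a weight divisor, so $H^1(f^*\cO(1))=0$ by Lemma~\ref{contract}(ii). The bundles $T_\pp$ and $N$ are quotients of $\cO(1)^{\oplus(r+1)}$. Hence $H^1(f^*T_\pp)=0$, and $H^1(f^*N)=0$ if $f$ lands in $X$.

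Thus $M_\pp(\bar C)$ is smooth over $\tM$. In particular it is reduced, and the maps with smooth domain are dense in it. It contains all such maps, and it is closed in $\MP$ by Corollary~\ref{closed}. So it equals $\MP^0$, and the same corollary gives $M(\bar C)=\MX^0$. Moreover $N^0$ is a vector bundle, and the normal sequence of $X$ gives $R\pi_*f^*T_X=[T_{\MP^0/\tM}\to N^0]$. Now apply (V2).
\end{proof}

\section{A virtual class on the ghost components}

On $\Xi$ the components of positive weight have $\zeta_v=0$. So Lemma~\ref{contract}(i), with $A=D$, gives a genus zero curve $C^\circ\to\Xi$ and a collapse $C|_\Xi\to C^\circ$. By Lemma~\ref{collapse}, $M(C^\circ)$ is the part of $\MX$ over $\Xi$. The section $\sigma$ in that lemma is the image of the core. Evaluation there is $\ev_0$, and we put $\Ob=\E^\vee\otimes\ev_0^*T_X$.

\begin{definition}\label{ghost}
For $\lambda\in I$, set
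\[
[\MX^\lambda]^\vv=c_{m-1}\big(\Ob-\cO(\Xi)\big)\cap\nu_{C^\circ}^![\Xi_\lambda]\in A_\vdim(\MX^\lambda).
\]
\end{definition}

To see that this is \eqref{eq:ghost}, consider the Cartesian square
\[
\xymatrix{
\MX^\lambda\ar[r]\ar[d]_{q^\lambda}&\MP^\lambda\ar[d]^{q^\lambda}\\
P(X)^\lambda\ar[r]^{j}&P(\pp)^\lambda .}
\]
The stack $P(\pp)^\lambda$ is smooth and connected. As usual in genus zero \cite{KKP}, we have $[P(X)^\lambda]^\vv=j^![P(\pp)^\lambda]$. The obstruction bundle $N^\lambda$ of $j$ consists of the sections of $f^*N$ on the tails that agree at the points of attachment.

\begin{lemma}\label{genuszero}
$\nu_{C^\circ}^![\Xi_\lambda]=j^![\MP^\lambda]=(q^\lambda)^![P(X)^\lambda]^\vv$.
\end{lemma}

\begin{proof}
Globally generated bundles on a genus zero curve have no $H^1$. So $M_\pp(C^\circ)$ is smooth over $\Xi$, and (V2) applies with $K=\pi_*f^*N$. A section of $f^*N$ is constant on the contracted genus one curve, so $K=N^\lambda$ over $\Xi_\lambda$. This gives the first equality. The second holds because $j^!$ and $(q^\lambda)^!$ commute.
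\end{proof}

\section{A pencil of contractions}

We now build the family that joins $C$ to $\bar C$.

\begin{construction}\label{base}
Let $B$ be the blow-up of $\tM\times\pp^1$ along $\Xi\times\{0\}$. Its exceptional divisor $F$ is a $\pp^1$-bundle over $\Xi$. Let $\Xi'$, $B_0$ and $B_\infty$ be the strict transforms of $\Xi\times\pp^1$, $\tM\times\{0\}$ and $\tM\times\{\infty\}$. These are Cartier divisors, the last two are isomorphic to $\tM$, and
\[
B_\infty\sim B_0+F,\qquad B_0\cap\Xi'=\emptyset,\qquad B_\infty\cap F=\emptyset .
\]
Locally $\xi=\rho e$, where $\rho$ and $e$ are equations of $\Xi'$ and $F$.

Given a weight divisor $D$, let $\zeta_{ij}$ be the product of the $a_Q$ over the nodes that separate both $D_i$ and $D_j$ from the core. The ideal $\prod_{i,j}(\zeta_{ij},\rho)$ does not depend on $D$, so it is defined on all of $B$. Let $S\to B$ be its blow-up. Then $S$ is integral. Let $S_0$, $S_\infty$ and $S_F$ be the pull-backs to $S$ of the divisors $B_0$, $B_\infty$ and $F$.
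\end{construction}

The curve $C$ is stable and unmarked. So every component of weight zero has an outward node, and it has at least two unless it lies in the core. It follows that the distance of any component outside the core is one of the $\zeta_{ij}$. Each ideal $(\zeta_{ij},\rho)$ is invertible on $S$. Hence, in every local ring of $S$,
\begin{equation}\label{eq:compare}
\zeta_v\mid\rho\quad\text{or}\quad\rho\mid\zeta_v\qquad\text{for each component }v .
\end{equation}

\begin{proposition}\label{pencil}
There is a weighted genus one curve $Y\to S$ with $R^1\pi_*\cO_Y=\E^\vee(-\Xi')$, such that $M(Y)$ is a closed substack of $\MX\times_{\tM}S$ and:
\begin{enumerate}
\item[(i)] over $S_0$ we have $Y=C$;
\item[(ii)] over $S_\infty$ there is a collapse $Y\to\bar C$;
\item[(iii)] over $S_F$ there is a collapse $Y\to C^\circ$, and the section that it determines agrees with $\sigma$ on $(S_F)_{\mathrm{red}}$.
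\end{enumerate}
The resulting identifications of spaces of maps commute with the projections to $\MX$.
\end{proposition}

\begin{proof}
\emph{Step 1: inserting components at distance $\rho$.} Let $\tC$ be the blow-up of $C_S$ along the ideal $(\eta,\rho)$. By Lemma~\ref{eta} this ideal is locally $(\zeta_v,\rho)$, or $(\zeta_vx,\rho)$ at an outward node $xy=a$ of $v$. By \eqref{eq:compare}, applied to $\zeta_v$ and to $\zeta_va$, it is invertible except at the nodes where
\[
\rho=\zeta_va',\qquad a=a'a'',\qquad a'\text{ and }a''\text{ are non-units}.
\]
There we are blowing up $(x,a')$ in $\{xy=a'a''\}$. The two charts are $\{xu=a'\}$ and $\{u'y=a''\}$, glued by $uu'=1$. So $\tC$ is a nodal curve, in which each such node is replaced by a rational component at distance $\rho$. Give the new components weight zero. Then $\tC\to C_S$ is a collapse.

\emph{Step 2: contracting.} Call a component $v$ of a fibre of $\tC$ \emph{inner} if $\rho\nmid\zeta_v$. Since $\rho\mid\xi$, inner components have weight zero. By stability and Step~1,
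\begin{equation}\label{eq:inner}
\text{each inner component $v$ has an outward node $Q$, and }\zeta_va_Q\mid\rho .
\end{equation}
Near $s\in S$, enlarge a weight divisor $D$ to a sum of disjoint sections $A$ that meets exactly those components of $\tC_s$ which are not inner. Their distances are multiples of $\rho$. Moving outwards from the core by \eqref{eq:inner}, we reach one whose distance is $\rho$. So Lemma~\ref{contract}(ii) applies to $A$.

We check that in nearby fibres, too, the components that miss $A$ are exactly the inner ones. A component that meets $A$ has distance divisible by $\rho$. A component $u$ that misses $A$ specialises to a union of inner components of $\tC_s$. Take an outermost one, $v$, and a node $Q$ as in \eqref{eq:inner}. This node is not smoothed in the nearby fibre, so $a_Q$ is a non-unit there. As $\zeta_ua_Q\mid\rho$, the component $u$ is inner.

The curves $\tC_A$ therefore glue to a curve $Y\to S$. Lemma~\ref{contract}(ii) gives $R^1\pi_*\cO_Y=\E^\vee(-\Xi')$, and Corollary~\ref{closed} shows that $M(Y)$ is closed in $M(\tC)=\MX\times_{\tM}S$.

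\emph{Step 3: the three divisors.} Near $S_0$ the function $\rho$ is a unit, so nothing is inserted or contracted. This proves (i).

Let $T$ be an affine scheme over one of our charts of $S$. Apply \eqref{eq:residue} to functions that are regular along $A-D$. We find that the functions on $(Y\smallsetminus D)_T$ are the functions $\phi$ on $(C\smallsetminus D)_T$ with
\[
e\cdot\Res_D(\phi\,\eta/\xi)=0 .
\]
If $T$ lies over $S_\infty$, then $e$ is a unit, and these are the functions on the affine scheme $(\bar C\smallsetminus D)_T$. If $T$ lies over $S_F$, then $e=0$, and they are the functions on the affine scheme $(C^\circ\smallsetminus D)_T$. Near $D$ all our curves agree with $C$. So the maps from $\tC$ to $\bar C$ over $S_\infty$, and to $C^\circ$ over $S_F$, factor uniquely through $Y$. Since $T$ was arbitrary, the factorisations are collapses.

Finally, away from the image of the core, a geometric fibre of $Y\to C^\circ$ contracts only rational trees. So $R^1\kappa_*\cO$ is supported on the image of the core, which completes (iii).
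\end{proof}

\section{The main theorem}

\subsection{Proof of Theorem~\ref{main}}
By Construction~\ref{base} we have $[S_\infty]=[S_0]+[S_F]$ in $A_*(S)$. Hence
\begin{equation}\label{eq:relation}
\nu_Y^![S_\infty]=\nu_Y^![S_0]+\nu_Y^![S_F]
\end{equation}
in $A_*(M(Y))$. We push this forward along the projective morphism $M(Y)\to\MX$, using (V1) on each term. As $S\to B$ is birational, it sends $[S_\infty]$, $[S_0]$ and $[S_F]$ to $[B_\infty]$, $[B_0]$ and $[F]$.

By Proposition~\ref{pencil}(ii) and Lemma~\ref{collapse}(i), the left-hand side is $\nu_{\bar C}^![S_\infty]$. It pushes forward to $\nu_{\bar C}^![\tM]$, which is $[\MX^0]^\vv$ by Proposition~\ref{reduced}.

By Proposition~\ref{pencil}(i), the first term on the right is $\nu_C^![S_0]$. It pushes forward to $\nu_C^![\tM]$, which is $[\MX]^\vv$ by \eqref{eq:standard}.

By Proposition~\ref{pencil}(iii) and Lemma~\ref{collapse}(ii), the last term is
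\[
c_m\big(\Ob\otimes\cO(-\Xi')\big)\cap\nu_{C^\circ}^![S_F]=\sum_{i=0}^mc_{m-i}(\Ob)\cap\nu_{C^\circ}^!\big((-\Xi')^i\cap[S_F]\big).
\]
The divisor $\Xi'$ cuts out a section of the $\pp^1$-bundle $F\to\Xi$. This section misses $B_0$ and $B_\infty$, so $\cO(F)$ is trivial on it, and $\cO(\Xi')=\cO(\Xi-F)$ restricts to $\cO(\Xi)$. Therefore the push-forward of $(-\Xi')^i\cap[S_F]$ to $\Xi$ is zero for $i=0$, and is $-(-\Xi)^{i-1}\cap[\Xi]$ for $i\geq1$. So the last term of \eqref{eq:relation} pushes forward to
\[
-\sum_{i=1}^mc_{m-i}(\Ob)(-\Xi)^{i-1}\cap\nu_{C^\circ}^![\Xi]
=-c_{m-1}\big(\Ob-\cO(\Xi)\big)\cap\nu_{C^\circ}^![\Xi].
\]
Since $[\Xi]=\sum_\lambda[\Xi_\lambda]$, we have shown that
\[
[\MX^0]^\vv=[\MX]^\vv-\sum_{\lambda\in I}[\MX^\lambda]^\vv .
\]
This is \eqref{eq:main}, and \eqref{eq:ghost} follows from Lemma~\ref{genuszero}.\qed

\subsection{The ghost classes of Coates and Manolache}
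We recall the definition in \cite[\S\S4, 5, 8]{CM}. There $\MP$ is the zero locus of a section of a vector bundle $\frN$ on a stack $V$ smooth over $\tM$, with $T_{V/\tM}-\frN=R\pi_*f^*T_\pp$ in $K$-theory. Blowing up the components of $\MP$ in turn gives $p\colon V'\to V$. The preimage of $\MP$ is a divisor $G$, with one component $G^\lambda$ dominating each $\MP^\lambda$. The class attached to $\lambda\in I$ is
\begin{equation}\label{eq:CM}
p_*\Big(c_{\mathrm{top}}\big(\frN-\E^\vee\otimes\ev_0^*N-\cO(G)\big)\cap j^![G^\lambda]\Big).
\end{equation}
The $K$-theory class here is that of their excess bundle $\mathrm{Cok}^\lambda$. They apply $j^!$ in two steps, first imposing $\ev_0\in X$ and then using the kernel of $N^\lambda\to\ev_0^*N$.

\begin{proposition}\label{same}
The class \eqref{eq:CM} equals the class in Definition~\ref{ghost}.
\end{proposition}

\begin{proof}
Put $\Sigma=p_*\big(c(\cO(G))^{-1}\cap[G^\lambda]\big)\in A_*(\MP^\lambda)$. By (V1), the class \eqref{eq:CM} is the part of dimension $\vdim$ of
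\begin{equation}\label{eq:segre}
c\big(\frN-\E^\vee\otimes\ev_0^*N\big)\cap j^!\Sigma .
\end{equation}
As $j^![\MP^\lambda]$ has dimension $\vdim+m-1$, only the terms of $\Sigma$ of codimension less than $m$ contribute. The stacks $M_\pp(\bar C)$ and $M_\pp(C^\circ)$ have relative dimensions $(r+1)d$ and $(r+1)d+r$ over $\Xi_\lambda$. So $\MP^0$ meets $\MP^\lambda$ in codimension $r\geq m$, and we may compute these terms away from $\MP^0$.

By the residue theorem, $\xi$ annihilates the equations $\Res_D(f^*(z_i/z_0)\,\eta/\xi)$ of $\MP^0$ in $\MP$. Away from $\MP^0$ we therefore have $\xi=0$, that is, $\MP=M_\pp(C^\circ)$. This is smooth over the divisor $\Xi$, hence regularly embedded in $V$. By \eqref{eq:triangle} its normal bundle has class
\[
\mathcal N=T_{V/\tM}+\cO(\Xi)-T_{M_\pp(C^\circ)/\Xi}=\frN+\cO(\Xi)-\E^\vee\otimes\ev_0^*T_\pp .
\]
Now $V'$ maps to the blow-up of $V$ along $\MP$. Under this map $G^\lambda$ goes birationally onto the projectivisation of $\mathcal N|_{\MP^\lambda}$, and $\cO(-1)$ pulls back to $\cO(G)$. Hence $\Sigma=c(\mathcal N)^{-1}\cap[\MP^\lambda]$ in codimension less than $r$. Substituting in \eqref{eq:segre} gives $c_{m-1}(\Ob-\cO(\Xi))\cap j^![\MP^\lambda]$, and we conclude by Lemma~\ref{genuszero}.
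\end{proof}

\section{Contributions from ghost components}

It remains to push the classes \eqref{eq:ghost} forward to genus zero. The morphism $q^\lambda\colon\MP^\lambda\to P(\pp)^\lambda$ is proper, and the dimensions of its source and target differ by $2k+n_0-1$.

\subsection{Virtual push-forwards}

\begin{proof}[Proof of Theorem~\ref{push}]
The rule
\[
\theta(\alpha)=q^\lambda_*\Big(\gamma\cdot c_{m-1}\big(\Ob-\cO(\Xi)\big)\cap(q^\lambda)^!\alpha\Big)
\]
defines an operational class on $P(X)^\lambda$. By \eqref{eq:ghost}, the class in the theorem is $\theta([P(X)^\lambda]^\vv)$. For an integral closed substack $Z$, the class $\theta([Z])$ is supported on $Z$. So $\theta$ vanishes if it raises dimension.

If $\theta$ preserves dimension, it multiplies $[Z]$ by a number. Passing to a smooth alteration of $Z$ and restricting to a point shows that this number is the value of $\theta$ at any point of $Z$. So $\theta$ is a locally constant function.

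Its value at a point is an intersection number on a fibre of $q^\lambda$, where $\Ob\cong(\E^\vee)^{\oplus m}$. If $\gamma$ comes from $\MP^\lambda$, the same rule with $(\E^\vee)^{\oplus m}$ in place of $\Ob$ extends this function to a locally constant function on $P(\pp)^\lambda$. That stack is connected.
\end{proof}

\subsection{A calculation for threefolds}

\begin{proposition}\label{threefold}
Let $m=3$ and $n=0$. If $k\geq2$, then $q^\lambda_*[\MX^\lambda]^\vv=0$. For the unique type with $k=1$, the push-forward of $[\MX^\lambda]^\vv$ to $\bar M_{0,0}(X,\beta)$ is
\[
\frac{2+K_X\cdot\beta}{24}\,[\bar M_{0,0}(X,\beta)]^\vv .
\]
\end{proposition}

\begin{proof}
The dimension of $[\MX^\lambda]^\vv$ exceeds that of $[P(X)^\lambda]^\vv$ by $2k-3$. So Theorem~\ref{push} gives the first claim.

Let $k=1$, so that $P(X)^\lambda=\bar M_{0,1}(X,\beta)$. With $h=c_1(\E)$ we have
\[
c_2\big(\Ob-\cO(\Xi)\big)=c_2(T_X)+c_1(T_X)\,\gamma_1+\gamma_2 ,
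\]
where $\gamma_1=-2h-\Xi$ and $\gamma_2=3h^2+3h\,\Xi+\Xi^2$ are defined on $\MP^\lambda$. The push-forwards of $1$, $\gamma_1$ and $\gamma_2$ to $\bar M_{0,1}(\pp,d)$ have codimension at most one. We may compute them on the open set $U$ where the marked point lies on a component of positive degree. Indeed, a curve in the complement has at least two nodes, so the complement has codimension at least two.

Over $U$ the Vakil--Zinger blow-up does nothing, $\MP^\lambda$ is $\bar M_{1,1}\times U$, and $\xi$ is the smoothing parameter of the attaching node. Thus $\Xi=-h-\psi$ and $h^2=0$, which gives $\gamma_1=\psi-h$ and $\gamma_2=\psi^2-h\psi$. Since $h$ has degree $\frac1{24}$ on $\bar M_{1,1}$, the three push-forwards are $0$, $-\frac1{24}$ and $-\frac1{24}\psi$. Applying $j^!$, we obtain
\[
q^\lambda_*[\MX^\lambda]^\vv=-\tfrac1{24}\big(\ev^*c_1(T_X)+\psi\big)\cap[\bar M_{0,1}(X,\beta)]^\vv .
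\]
The virtual class on the right is pulled back from $\bar M_{0,0}(X,\beta)$. On the fibres of the forgetful map, $\ev^*c_1(T_X)$ has degree $-K_X\cdot\beta$ and $\psi$ has degree $-2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{LZ}]
By (V1), $[\MX]^\vv$ pushes forward to $[M(X)]^\vv$. Take degrees in \eqref{eq:main} with $n=0$, and apply Proposition~\ref{threefold} with $K_X=0$.
\end{proof}

\end{document}
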